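\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\CO}{{\mathcal O}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BC}{{\mathbb C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Curves Meeting a Plane Curve in Few Points]
{Curves Meeting a Very General Plane Curve in Few Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}

We study the following problem, whose first half is due to Xu \cite{X}.

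\begin{question}\label{q1}
Let $D=\{F=0\}\subset\BP^2$ be a very general curve of degree $d$. In how few
points can a curve of degree $m$ meet $D$? Which curves meet $D$ in fewer
points than a count of parameters predicts?
\end{question}

Here \emph{very general} means outside a countable union of proper closed
subsets of the linear system. A curve is a nonzero effective divisor, and
irreducible curves are understood to be reduced. For a curve $C$ not containing
$D$, we write $\#(C\cap D)$ for the number of distinct points of $C\cap D$. Let
$i(d,m)$ be the least value of this number over irreducible curves of degree
$m$. Motivated by the hyperbolicity problem for $\BP^2\setminus D$, Xu found
the minimum over all degrees \cite[Theorem 1]{X}.

\begin{thm}[Xu]\label{txu}
If $d\ge3$, then $\min_{m}i(d,m)=d-2$.
\end{thm}

Let $g=(d-1)(d-2)/2$ be the genus of $D$. Each coincidence among the $dm$
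intersection points should cost one parameter, so the predicted minimum in
degree $m$ is
\[
e(m)=dm-\dim|\CO_D(m)|=
\begin{cases}
dm-m(m+3)/2 & \text{if } m\le d-1,\\
g & \text{if } m\ge d-2.
\end{cases}
\]
Chen conjectured that $i(d,m)=e(m)$ for $m<d$ and $d\ge 3$. He obtained the
following bound \cite[Theorem 1.2]{C1}, which equals $e(m)$ when $2d\ge3m-2$.

\begin{thm}[Chen]\label{tchen}
If $m<d$, then
\[
i(d,m)\ge\min\bigl(e(m),\,2dm-2m^2-2\bigr).
\]
\end{thm}

He also showed that the prediction fails for $m\ge d\ge4$. If $\ell=0$ is a
bitangent line and $Q$ is a general form of degree $m-d$, the smooth curve
$\ell^m+FQ=0$ meets $D$ in only $d-2$ points. Later work of Chen \cite{C2},
Pacienza and Rousseau \cite{PR}, and Ciliberto, Flamini and Zaidenberg
\cite{CFZ} gives inequalities of a different kind, between the geometric genus
of $C$ and the number of its branches along $D$. For the number of points in a
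given degree, Theorem~\ref{tchen} is the bound recorded in \cite{CFZ}.

Our main result has no restriction on $m$. It says that Chen's construction,
with a product of powers in place of $\ell^m$, accounts for every failure of
the prediction.

\begin{thm}\label{t1}
Let $D=\{F=0\}$ be a very general plane curve of degree $d\ge4$. Let
$C=\{G=0\}$ be a curve of any degree, possibly reducible or nonreduced, which
does not contain $D$. Suppose that $\#(C\cap D)<g$ or, more generally, that the
set $C\cap D$ lies on a curve of degree $d-3$. Then
\begin{equation}\label{eprod}
G\equiv G_1^{c_1}\cdots G_l^{c_l}\pmod F,
\qquad k:=\sum_{i=1}^l\deg G_i\le d-3,
\end{equation}
for pairwise nonproportional irreducible forms $G_i$ and integers $c_i>0$. The
curve $G_1^{c_1}\cdots G_l^{c_l}=0$ is uniquely determined. The forms of degree
$d-3$ vanishing on the set $C\cap D$ are exactly the multiples of
$G_1\cdots G_l$, and
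\[
dk-\frac{k(k+3)}2\le\#(C\cap D)\le dk.
\]
\end{thm}

For example, $\#(C\cap D)=d-2$ only if $G\equiv\ell^m\pmod F$ for a bitangent or
flex line $\ell=0$. This describes all the extremal curves in
Theorem~\ref{txu}. Note that for a fixed degree of $C$ the assertion of
Theorem~\ref{t1} is a constructible condition on $F$, and so holds on a dense
Zariski open set.

\begin{defn}
We call $C$, or the divisor $C|_D$, \emph{degenerate} if \eqref{eprod} holds
with some $c_i\ge2$.
\end{defn}

\begin{cor}\label{c1}
Let $D$ be very general of degree $d\ge4$, and let $m\ge1$.
\begin{enumerate}
\item A divisor $Z\in|\CO_D(m)|$ is nondegenerate if and only if
$Z-Z_{\mathrm{red}}$ imposes independent conditions on $H^0(\CO_D(m))$. In
particular, a nondegenerate curve of degree $m$ meets $D$ in at least $e(m)$
points.
\item For every $s$ with $e(m)\le s\le dm$, some smooth nondegenerate curve of
degree $m$ meets $D$ in exactly $s$ points.
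\end{enumerate}
\end{cor}

By (2), the threshold $g$ in Theorem~\ref{t1} is optimal in every degree
$m\ge d-2$. For $m<d$ the congruence \eqref{eprod} is an equality, so reduced
curves are nondegenerate. Chen's conjecture, already known for $d=3$, is
therefore a special case.

\begin{cor}\label{c2}
If $d\ge3$ and $m<d$, then $i(d,m)=dm-m(m+3)/2$.
\end{cor}

Theorem~\ref{t1} and Corollary~\ref{c1}(2) also determine which numbers occur
when the degree of $C$ is left free.

\begin{cor}\label{c3}
Let $D$ be very general of degree $d\ge4$. There is a curve meeting $D$ in
exactly $s$ points if and only if $s\ge g$, or $e(k)\le s\le dk$ for some
$1\le k\le d-3$.
\end{cor}

For $d=20$, these numbers are $18$--$20$, $35$--$40$, $51$--$60$, and all
integers from $66$ on.

Theorem~\ref{t1} comes from a statement about arbitrary divisors on a very
general curve in a regular surface. We use additive notation for line bundles,
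$K$ for the canonical class of the surface, and $\Bs$ for the common zero set
of a space of sections.

\begin{thm}\label{t2}
Let $X$ be a smooth projective surface with $H^1(\CO_X)=0$. Let $L$ and $N$ be
very ample, let $B$ be a reduced curve or zero, and put $V=H^0(L-N-B)$. Assume
that $H^0(K+L)\ne0$ and that
\begin{equation}\label{emult}
H^0(K+N+B)\otimes V\longrightarrow H^0(K+L)\quad\text{is surjective.}
\end{equation}
Then a very general $D\in|L|$ has the following property.

Let $Z$ be a divisor on $D$, not necessarily effective, with
$\CO_D(Z)\cong M|_D$ for some $M\in\Pic X$. Let $V_Z\subset V$ be the space of
sections vanishing on the set $\Supp Z\setminus B$. If $V_Z\ne0$, there is a
unique divisor $\Gamma$ on $X$ such that
\[
\CO_X(\Gamma)\cong M,\qquad \Supp\Gamma\subset B\cup\Bs V_Z,\qquad
\Gamma|_D=Z.
\]
\end{thm}

On any regular surface one can take $B=0$ and $N$ with $K+N$ globally
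generated. By Serre vanishing, \eqref{emult} then holds for $L=dH$, where $H$
is ample and $d\gg0$. The theorem applies whenever $\Supp Z$ has fewer than
$\dim V=g(D)-O(d)$ points. If instead $N+B=-K$, then \eqref{emult} is
automatic and $\dim V=g(D)$.

The latter case includes the other surfaces considered in \cite{C1}. Let
$i(L,M)$ be the least number of points in which an irreducible curve of $|M|$
meets a general curve of $|L|$. Chen asked for this number, and he studied its
minimum over $M$ on rational ruled and Del Pezzo surfaces. We compute it in the
range that corresponds to $m<d$.

\begin{thm}\label{t3}
Let $X$ be a rational ruled surface $\BF_n$ or a Del Pezzo surface of degree at
least $3$. Suppose that $L$ and $L-M$ are very ample and that $|M|$ contains an
irreducible curve. Then
\[
i(L,M)=\max\bigl(1,\;L\cdot M-\dim|M|\bigr).
\]
\end{thm}

Our method in the plane is as follows. Suppose that a form $P$ of degree $d-3$
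vanishes on $\Supp Z$, and let $\alpha$ be a general cubic form. We show that
the linear equivalence satisfied by $Z$ on $D$ persists, with the same points,
on the curves $F+t\alpha P=0$. These curves sweep out the plane, and the
equivalence then yields a divisor on $\BP^2$.

The persistence is proved with Mumford's technique of induced $2$-forms
\cite{M}. It reflects the fact that the Jacobians of curves with fixed
intersection with an anticanonical divisor form a Lagrangian fibration (see
\cite{DM}), although we do not use that fact. Theorem~\ref{t2} is analogous to
a question of Green and Ciliberto, who asked whether the extra class on an
exceptional Noether--Lefschetz component is supported on a canonical divisor.
Voisin \cite{V} used deformations of an equation by multiples of an adjoint
form in that setting.

Section~2 contains the proof of Theorem~\ref{t2}. We deduce Theorem~\ref{t1}
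and Corollary~\ref{c1} in Section~3. Section~4 proves Theorem~\ref{t3} and
closes with some open problems. The ground field is $\BC$.

\section{Proof of Theorem \ref{t2}}

Fix a nonzero section $\sigma_0\in H^0(K+N+B)$, which exists by \eqref{emult}.
Write $D=\{F=0\}$. We may assume that $D$ is smooth, that it meets $B$
transversally at smooth points of $B$, and that $\sigma_0|_D\ne0$. No nonzero
element of $V$ vanishes on $D$, since $H^0(-N-B)=0$. The only further property
of a very general curve that we need is the following.

\begin{lem}\label{lgen}
Let $F$ be very general. Let $Z=\sum m_jp_j$, with distinct points $p_j$ and
$m_j\ne0$, satisfy $\CO_D(Z)\cong M|_D$, and let $P\in V_Z$. Then there are
holomorphic maps $F'\mapsto p_j(F')\in X$ and $F'\mapsto P(F')\in V$, defined
near $F$ in $H^0(L)$ and taking the values $p_j$ and $P$ at $F$, such that:
\begin{enumerate}
\item $\sum m_jp_j(F')$ is a divisor on $D'=\{F'=0\}$ in the class $M|_{D'}$;
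\item if $p_j\in B$, then $p_j(F')\in B$;
\item if $p_j\notin B$, then $P(F')$ vanishes at $p_j(F')$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $M$, the integers $m_j$, and the set of indices with $p_j\in B$. There are
countably many choices, because $\Pic X$ is countable. For each choice, the
tuples $(F',(p_j'),P')$ with $D'$ smooth that satisfy (1)--(3) form a
constructible set. Divide it into finitely many smooth locally closed pieces.
By generic smoothness, there is a dense open subset of $H^0(L)$ over which each
piece is empty or maps submersively. Take $F$ in all these open sets. A
submersion has a local holomorphic section through each of its points.
\end{proof}

From now on $D$, $Z$ and $M$ are fixed, with $V_Z\ne0$. The set
$D\cap(B\cup\Bs V_Z)$ is finite and contains $\Supp Z$. Choose a very general
curve $A_1\in|N|$. It is smooth and irreducible, is transverse to $D$, and
avoids this finite set. Put $A=A_1+B$, let $\alpha\in H^0(N+B)$ be an equation
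of $A$, and set
\[
D_v=\{F+\alpha v=0\},\qquad v\in V.
\]
All these curves cut out the same reduced divisor on $A$.

\begin{lem}\label{lint}
Every curve $D_v$ is reduced and irreducible.
\end{lem}

\begin{proof}
Suppose that $D_v=D'+D''$ for two curves $D'$ and $D''$. Both meet the ample
curve $A_1$. So for $M'=\CO_X(D')$ we have
\begin{equation}\label{esub}
M'|_A\cong\CO_A(T+T_0),
\end{equation}
where $T$ is a nonempty proper subset of $D\cap A_1$ and $T_0\subset D\cap B$.
There are countably many triples $(M',T_0,\#T)$. It therefore suffices to rule
out \eqref{esub} for a fixed triple and a general $A_1$.

The monodromy group of the hyperplane sections $D\cap A_1$ of $D$ is the full
symmetric group \cite[Chap.~III, \S1]{ACGH}. Hence the pairs $(A_1,T)$ with
$\#T$ fixed form an irreducible variety, finite over an open subset of $|N|$.
Condition \eqref{esub} is constructible. If it held for a dense set of curves
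$A_1$, then for general $A_1$ it would hold for every $T$ of the given size.

Comparing two such sets that differ in one point, we would get
$\CO_A(p)\cong\CO_A(q)$ for distinct $p,q\in D\cap A_1$. Thus
$h^0(\CO_A(p))\ge2$. As $A$ is reduced and connected, Riemann--Roch shows that
$p$ is a base point of $\omega_A=(K+N+B)|_A$. But a general $A_1$ avoids the
zeros of $\sigma_0$ on $D$, a contradiction.
\end{proof}

If $P\in V_Z$, then $\alpha P$ vanishes on $\Supp Z$. So $Z$ is also a divisor
on each smooth curve $D_{tP}$. The main step is the next proposition.

\begin{prop}\label{pkey}
Let $P\in V_Z$. For all sufficiently small $t\in\BC$, the divisor $Z$ on
$D_{tP}$ lies in the class $M|_{D_{tP}}$.
\end{prop}

\begin{proof}
Restrict the maps of Lemma~\ref{lgen} to $F'=F+\alpha v$, with $v$ in a small
ball $U\subset V$ about $0$, and call them $p_j(v)$ and $P(v)$. We shrink $U$
whenever necessary. Let $J$ be the set of $j$ with $p_j\notin B$. For $j\in J$
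we have $p_j(v)\notin A$. For $j\notin J$ the point $p_j(v)$ lies in the finite
set $D_v\cap B=D\cap B$, so it is constant.

Let $\sigma$ be any rational $2$-form on $X$ with at most simple poles along
$A$ and no other poles. We first show that
\begin{equation}\label{emum}
\sum_{j\in J}m_j\,p_j^*\sigma=0\quad\text{on }U.
\end{equation}

Let $\CD\subset X\times U$ be the smooth family of curves $D_v$, and let
$\hat\sigma$ be the pull-back of $\sigma$ to $\CD$. Near a point of $D\cap A$,
trivialize the line bundles and use $x=\alpha$ and $y=F$ as coordinates on $X$.
On $\CD$ we have $y=xh$, where $h=-v(x,y)$ is holomorphic. Hence
\begin{equation}\label{eloc}
\frac{dx\wedge dy}{x}=dx\wedge dh\quad\text{on }\CD.
\end{equation}
So $\hat\sigma$ is holomorphic on all of $\CD$.

Write $M=\CO_X(E_1-E_2)$ with $E_1,E_2$ general very ample curves. Then
$(E_1-E_2)|_{D_v}=\sum n_iq_i(v)$, where the $q_i(v)$ are distinct, depend
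holomorphically on $v$, and avoid $A$ and the $p_j(v)$. Let $\hat p_j$ and
$\hat q_i$ be the corresponding disjoint sections of $\CD\to U$. The divisor
$\sum m_j\hat p_j-\sum n_i\hat q_i$ is principal on every fiber, so it is the
divisor of a meromorphic function $\phi$ on $\CD$. This function defines a
finite map $\CD\to\BP^1\times U$. The trace $\tau$ of $\hat\sigma$ under this
map is a holomorphic $2$-form on $\BP^1\times U$. It is therefore pulled back
from $U$, and its restrictions to $\{0\}\times U$ and $\{\infty\}\times U$
agree.

To compute these restrictions, consider a section along which $\phi$ has a zero
of order $c$, and choose a fiber coordinate $z$ with $\phi=z^c$. Write
$\hat\sigma=\eta(z,v)+dz\wedge\eta'(z,v)$, where $\eta$ and $\eta'$ do not
involve $dz$. The contribution to the part of $\tau$ not involving $d\phi$ is
$\sum_{\zeta^c=1}\eta(\zeta z,v)$, which equals $c\,\eta(0,v)$ at $\phi=0$. The
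same computation applies at the poles. Thus
\[
\sum_j m_j\,\hat p_j^*\hat\sigma=\sum_i n_i\,\hat q_i^*\hat\sigma.
\]
The right side vanishes because each $q_i$ maps $U$ into a curve. The terms
with $j\notin J$ vanish by \eqref{eloc}, since $x=0$ along these sections. This
proves \eqref{emum}.

We now place the same points on other curves of the family. The map
$(t,u)\mapsto(t,u+tP(u))$ is biholomorphic near the origin of $\BC\times V$.
Write its inverse as $(t,v)\mapsto(t,u(t,v))$, defined on the product of a
small disk and a small ball. Then
\[
u(0,v)=v,\qquad u(t,tP)=0\quad\text{for small }t.
\]
For $j\in J$ put $x_j(t,v)=p_j(u(t,v))$. With $u=u(t,v)$, both $F+\alpha u$ and
$P(u)$ vanish at this point. Since $v=u+tP(u)$, we get
\[
x_j(t,v)\in D_v\quad\text{for all }t.
\]
Pulling back \eqref{emum} by the map $u(t,v)$ gives
$\sum_{j\in J}m_jx_j^*\sigma=0$. In particular, for every direction $w\in V$,
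\begin{equation}\label{emixed}
\sum_{j\in J}m_j\,\sigma(\partial_tx_j,\partial_wx_j)=0.
\end{equation}

Fix $v$. Near $x_j$, let $f$ be the function $F+\alpha v$ in a local
trivialization, and write $\sigma=df\wedge\theta$. Differentiating the relation
$x_j(t,v)\in D_v$ gives $df(\partial_tx_j)=0$ and
$df(\partial_wx_j)=-\alpha w$. Therefore
\[
\sigma(\partial_tx_j,\partial_wx_j)=\alpha w\,\theta(\partial_tx_j)
=\omega_{\sigma,w}(\partial_tx_j),\qquad
\omega_{\sigma,w}:=\Res_{D_v}\frac{\alpha w\,\sigma}{F+\alpha v}.
\]
By \eqref{emult}, the products $\alpha w\sigma$ span $H^0(K+L)$. Since
$H^1(K)=0$, their residues $\omega_{\sigma,w}$ span $H^0(K_{D_v})$. So
\eqref{emixed} says that
\[
\sum_{j\in J}m_j\,\omega(\partial_tx_j)=0
\quad\text{for all }\omega\in H^0(K_{D_v}).
\]
By Abel's theorem, the class of $\sum_{j\in J}m_jx_j(t,v)$ on $D_v$ does not
depend on $t$. Hence it is the class of $\sum_{j\in J}m_jp_j(v)$. Now take
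$v=tP$, so that $x_j(t,v)=p_j$, and add the constant points with $j\notin J$.
We obtain $Z\sim\sum_jm_jp_j(tP)$ on $D_{tP}$, and the latter divisor lies in
the class $M|_{D_{tP}}$.
\end{proof}

We can now construct $\Gamma$. Let
\[
Y=\{(x,P)\in X\times V_Z:\ F(x)+\alpha(x)P(x)=0\},
\]
with projection $\rho:Y\to V_Z$. The map $\rho$ is flat, and its fibers are
integral by Lemma~\ref{lint}. So $Y$ is integral, as is the preimage of every
integral subvariety of $V_Z$.

Let $V'\subset V_Z$ be the Zariski open set over which the fibers are smooth.
It contains $0$. The set of $P\in V'$ with $\CO_{D_P}(Z)\cong M|_{D_P}$ is
Zariski closed in $V'$. By Proposition~\ref{pkey} it contains infinitely many
points of every line through $0$, so it is all of $V'$. As $\Pic V'=0$, the
seesaw principle gives a rational section $\gamma$ of the pull-back of $M$ to
$Y$ whose divisor on $\rho^{-1}(V')$ is $\sum m_j(\{p_j\}\times V')$.

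Put $X^\circ=X\setminus(A\cup\Bs V_Z)$, and let $Y^\circ\subset Y$ be its
preimage. For $x\in X^\circ$, the equation of $Y$ is a nontrivial affine linear
condition on $P$. So $Y^\circ\to X^\circ$ is a Zariski locally trivial bundle of
affine spaces.

None of the $p_j$ lies in $X^\circ$, so the zeros and poles of $\gamma$ on
$Y^\circ$ lie over $V_Z\setminus V'$. By dimension, each of their components is
dense in $\rho^{-1}\{h=0\}$ for some irreducible polynomial $h$ on $V_Z$
without zeros on $V'$. This preimage is integral. Multiplying $\gamma$ by
powers of these polynomials, we may therefore assume that $\gamma$ has no zeros
or poles on $Y^\circ$. Its divisor over $V'$ is unchanged.

A nowhere vanishing regular function on an affine space is constant. Thus
$\gamma$ descends to a nowhere vanishing section of $M$ on $X^\circ$. Let
$\Gamma$ be its divisor as a rational section on $X$. Then
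$\CO_X(\Gamma)\cong M$ and $\Supp\Gamma\subset A\cup\Bs V_Z$. Restricting
$\gamma$ to $\rho^{-1}(0)=D$ shows that $\Gamma|_D=Z$. Finally, at a point of
$A_1\cap D$, the coefficient of $Z$ equals the coefficient of $A_1$ in
$\Gamma$. This coefficient is therefore zero, and
$\Supp\Gamma\subset B\cup\Bs V_Z$.

The uniqueness of $\Gamma$ follows from the next lemma.

\begin{lem}\label{luniq}
Let $0\ne P\in V$, and let $\Gamma'$ be a principal divisor supported on
$B\cup\{P=0\}$. If $\Gamma'|_D=0$, then $\Gamma'=0$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the divisor of $\phi$, and let $\beta$ be an equation of $B$.
Then $\eta=\beta P\,d\phi/\phi$ is a regular section of $\Omega_X^1(L-N)$.
Since $\phi|_D$ is a nonzero constant, $\eta$ maps to zero in
$\Omega_D^1(L-N)$. By the conormal sequence, $\eta|_D$ comes from
$H^0(\CO_D(-N))=0$. Hence $\eta/F$ is a section of $\Omega^1_X(-N)$. This sheaf
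embeds in $\Omega^1_X$, which has no nonzero sections. So $\eta=0$ and $\phi$
is constant.
\end{proof}

Theorem~\ref{t2} is now proved. In the applications we must also know that
$\Gamma$ is effective, and for this we use the following lemma. Write
$\Gamma=\Gamma_+-\Gamma_-$, where $\Gamma_\pm$ are effective and have no common
component.

\begin{lem}\label{lpos}
In Theorem~\ref{t2}, suppose that $Z$ is effective. Let $E\le\Gamma_-$ be a
reduced curve with no component in $B$. Then $|E|$ is not base point free.
\end{lem}

\begin{proof}
Take $0\ne P\in V_Z$. It vanishes on $E$. So Theorem~\ref{t2} applies to the
divisor $E|_D$ and the line bundle $\CO_X(E)$. The divisor on $X$ that it
produces is supported on $B\cup\{P=0\}$, and so equals $E$ by
Lemma~\ref{luniq}. Consequently every section in $V$ that vanishes on
$(E\cap D)\setminus B$ vanishes on $E$.

Write the divisor of $P$ as $cE+E'$ with $E'$ effective and $c$ maximal. Some
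component $E_0$ of $E$ does not occur in $E'$. If $|E|$ is base point free,
choose $E''\in|E|$ not containing $E_0$, and let $P'\in V$ have divisor
$cE''+E'$. Since $Z=\Gamma|_D$ is effective,
\[
E\cap D\subset\Supp\Gamma_+\subset B\cup\Supp E'.
\]
So $P'$ vanishes on $(E\cap D)\setminus B$ but not on $E_0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Apply Theorem~\ref{t2} with $X=\BP^2$, $L=\CO(d)$, $N=\CO(3)$, $B=0$ and
$Z=C|_D$. Then $V$ is the space of forms of degree $d-3$, which has dimension
$g$, and the hypothesis gives $V_Z\ne0$. We obtain a divisor $\Gamma$ of the
same degree as $C$, supported on $\Bs V_Z$, with $\Gamma|_D=C|_D$.

Every plane curve moves in a base point free system, so $\Gamma$ is effective
by Lemma~\ref{lpos}. Let $G_1^{c_1}\cdots G_l^{c_l}$ be its equation, factored
into irreducibles. This form has the same divisor on $D$ as $G$, so after
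scaling the two agree modulo $F$.

Every element of $V_Z$ is divisible by $G_1\cdots G_l$. In particular
$k\le d-3$, which gives \eqref{eprod}. Conversely, every multiple of
$G_1\cdots G_l$ vanishes on $C\cap D$. If $\Gamma'$ is the curve given by
another expression \eqref{eprod}, some nonzero $P\in V$ vanishes on
$\Supp\Gamma'$. Then $P\in V_Z$, so $P$ vanishes on $\Supp\Gamma$ as well, and
$\Gamma'=\Gamma$ by Lemma~\ref{luniq}.

B\'ezout's theorem gives $\#(C\cap D)\le dk$. Since each point imposes at most
one condition on $V$, we also have
\[
\#(C\cap D)\ge\dim V-\dim V_Z=\binom{d-1}2-\binom{d-1-k}2=dk-\frac{k(k+3)}2.
\]
This proves Theorem~\ref{t1}.

\begin{proof}[Proof of Corollary \ref{c1}]
Recall that every divisor in $|\CO_D(m)|$ is cut out by a curve of degree $m$.
Put $r=\dim|\CO_D(m)|$.

(1) Let $S=Z_{\mathrm{red}}$ and $R=Z-S$. By the sequence
\[
0\to\CO_D(S)\to\CO_D(Z)\to\CO_R(Z)\to0
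\]
and Serre duality, $R$ imposes independent conditions if and only if
$h^0(K_D-S)=h^0(K_D-Z)$. We have $H^0(K_D-S)=V_Z$. If $V_Z=0$, then $Z$ is
nondegenerate and both numbers are zero. Otherwise, by Theorem~\ref{t1}, they
are $h^0(\CO_{\BP^2}(d-3-k))>0$ and $h^0(\CO_{\BP^2}(d-3-m))$. These are equal
exactly when $k=m$, that is, when all $c_i=1$.

If $R$ imposes independent conditions, then $\deg R\le r$, because the section
defining $Z$ vanishes on $R$. So $\deg S\ge dm-r=e(m)$.

(2) We first find a nondegenerate $Z\in|\CO_D(m)|$ and a point $p$ with
$Z\ge(r+1)p$. For $m<d$, Lemma~\ref{lex} below, whose proof is independent of
this section, gives such a divisor cut out by a smooth curve.

Let $m\ge d$. By the Pl\"ucker formula, the total inflectionary weight of
$|\CO_D(m)|$ is $(r+1)(dm+r(g-1))>0$. So some $Z$ contains a point $p$ with
multiplicity at least $r+1$. The part of $Z$ away from $p$ has degree at most
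$g-1$. Suppose that $Z$ is degenerate, and put $k_i=\deg G_i$. By
Theorem~\ref{t1}, the curve $G_i=0$ meets $D$ in at least $e(k_i)$ points. The
ratio
\[
\frac{e(k)-1}{k}=d-\frac{k+3}2-\frac1k
\]
is nonincreasing on the integers $1\le k\le d-1$. So the part of $Z$ away from
$p$ has degree at least
\[
\sum_ic_i\bigl(e(k_i)-1\bigr)\ge\sum_ic_ik_i\,\frac{g-1}{d-1}
=\frac{m(g-1)}{d-1}>g-1.
\]
This contradiction shows that $Z$ is nondegenerate.

In either case, (1) shows that $Z$ is the sum of $(r+1)p$ and $e(m)-1$ other
distinct points, and that $rp$ imposes independent conditions. Thus $\CO_D(m)$
has sections vanishing to each of the orders $0,1,\dots,r-1$ at $p$. Adding
small multiples of them to the section defining $Z$ gives a versal unfolding of
its zero of order $r+1$. We can therefore split this zero into any number of
distinct zeros between $1$ and $r+1$. This gives divisors arbitrarily close to
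$Z$ with exactly $s$ points, for every $e(m)\le s\le dm$.

The degenerate divisors form a closed subset of $|\CO_D(m)|$, being a finite
union of images of products of projective spaces. So the new divisors are
nondegenerate. For $m<d$ they are cut out by smooth curves, as $Z$ is. For
$m\ge d$, the divisor cut out by any form $G$ is also cut out by $G+FQ$. For
general $Q$ this curve is smooth off $D$ by Bertini's theorem, and it is smooth
at the finitely many points $F=G=0$ because $dF\ne0$ there.
\end{proof}

\section{Curves on Rational Ruled and Del Pezzo Surfaces}

Let $X$, $L$ and $M$ be as in Theorem~\ref{t3}. We count $\BP^2$, $\BF_0$ and
$\BF_1$ among the Del Pezzo surfaces. We use the standard fact that every nef
line bundle on $\BF_n$, or on a Del Pezzo surface of degree at least $3$, is
base point free (see for instance \cite{H}).

The upper bound in Theorem~\ref{t3} is trivial if $\dim|M|=0$. Otherwise it
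follows from the next lemma.

\begin{lem}\label{lex}
Suppose that $r=\dim|M|\ge1$, and let $\nu=\min(r,L\cdot M-1)$. For a general
$D\in|L|$, some smooth irreducible $C\in|M|$ meets $D$ with multiplicity at
least $\nu+1$ at a point.
\end{lem}

\begin{proof}
The bundle $M$ is nef, since it is represented by an irreducible curve that
moves. So $|M|$ contains a smooth irreducible curve $C=\{G=0\}$. Let $W_L$,
$W_M$ and $W_{L-M}$ be the restrictions to $C$ of the spaces of global sections
of $L$, $M$ and $L-M$. Then $\dim W_M=r$, and multiplication of sections gives
\[
\dim W_L\ge r+\dim W_{L-M}-1.
\]
If $\dim W_{L-M}\ge3$, then $\dim W_L\ge\nu+2$. Otherwise $L-M$ embeds $C$ as a
line. In that case $r=M^2+1=L\cdot M$, so $\nu=r-1$ and again
$\dim W_L\ge\nu+2$.

At a general point $p\in C$, the vanishing orders of $W_L$ and of $W_M$ are
consecutive integers starting from $0$. Hence some $F\in H^0(L)$ vanishes on
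$C$ to order exactly $\nu+1$ at $p$, and the subscheme $\nu p\subset C$ imposes
independent conditions on $H^0(M)$. After replacing $F$ by $F+GQ$ with
$Q\in H^0(L-M)$ general, the curve $D=\{F=0\}$ is smooth. The subscheme $\nu p$
of $C$ is also the divisor $\nu p$ of $D$.

Trivialize $M$ near $p$. Choose a local function $x$ on $X$, vanishing at $p$,
that is a coordinate on $D$ and hence on all nearby $D'\in|L|$. Consider the
equations
\[
\frac{d^i(G'|_{D'})}{dx^i}(x_0)=0,\qquad 0\le i\le\nu,
\]
in the unknowns $(G',x_0)\in H^0(M)\times\BC$. For $D'=D$ they have the
solution $(G,0)$. There, the derivative in $G'$ of the first $\nu$ equations is
surjective. The derivative in $x_0$ is zero for these equations and nonzero for
the last one. By the implicit function theorem, there is a solution near
$(G,0)$ for every $D'$ near $D$. The conclusion of the lemma is a constructible
condition, so it holds for a general member of $|L|$.
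\end{proof}

We turn to the lower bound. As $M$ is fixed, it suffices to prove it for very
general $D$. If $X$ is a Del Pezzo surface, take $N=-K$ and $B=0$. If $X=\BF_n$
with $n\ge2$, let $B$ be the section of self-intersection $-n$, and take the
very ample class $N=B+(n+2)f$, where $f$ is a fiber. In both cases $N+B=-K$ and
$V=H^0(K+L)$.

Kodaira vanishing and Riemann--Roch, together with $h^2(M)=0$, give
\begin{equation}\label{err}
h^0(K+L)-h^0(K+L-M)=L\cdot M-\chi(M)+1\ge L\cdot M-\dim|M|.
\end{equation}
Let $C=\{G=0\}\in|M|$ be irreducible, and put $Z=C|_D$. Clearly
$\#(C\cap D)\ge1$. If $C=B$, then $C$ is transverse to $D$ and there is nothing
more to prove. So assume that $C\ne B$. By \eqref{err}, it is enough to show
that every element of $V_Z$ vanishes on $C$.

We may assume that $V_Z\ne0$. Theorem~\ref{t2} then gives a divisor
$\Gamma=\Gamma_+-\Gamma_-$. Let $\gamma_\pm$ be equations of $\Gamma_\pm$. The
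sections $\gamma_+$ and $G\gamma_-$ belong to the same line bundle and have the
same divisor on $D$. After scaling, we get
\begin{equation}\label{egam}
\gamma_+=G\gamma_-+FQ,\qquad Q\in H^0(\Gamma_+-L).
\end{equation}

Suppose that $\Gamma_-\ne0$, and let $E$ be any of its components. On $E$ we
have $FQ=\gamma_+\ne0$, so $\Gamma_+\cdot E\ge L\cdot E$. Therefore
\[
\Gamma_-\cdot E=(\Gamma_+-M)\cdot E\ge(L-M)\cdot E>0.
\]
If some component of $\Gamma_-$ has nonnegative self-intersection, it is nef
and different from $B$. This contradicts Lemma~\ref{lpos}. Otherwise the
inequality shows that $\Gamma_-$ contains two distinct negative curves that
meet. This is impossible on $\BF_n$, which has at most one negative curve. On a
Del Pezzo surface both are $(-1)$-curves, so their sum is nef. This again
contradicts Lemma~\ref{lpos}.

Hence $\Gamma_-=0$. In \eqref{egam} we now have $Q\in H^0(M-L)=0$, so
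$\Gamma=C$. Since $C\ne B$, it follows that $C\subset\Bs V_Z$. This proves
Theorem~\ref{t3}.

\medskip
Two problems remain open here. On a general regular surface,
Theorem~\ref{t2} reaches supports of size $g(D)-O(d)$ for $L=dH$, and we do not
know whether some form of it holds up to $g(D)-1$. Xu also asked whether every
curve in $\BP^3$ meets a very general surface of degree $d$ in at least $d-4$
points \cite[Question 2]{X}. Our argument does not apply there, because it
relies on Abel's theorem to turn the vanishing of forms back into a linear
equivalence.

\end{document}
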